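# Relaxation Exponents of a Supercooled Liquid without Mode-Coupling Theory: Wave-Vector Independence from the Shape of the Cage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mode-coupling theory (MCT) predicts that the exponents $a$, $b$ and $\gamma$ of the intermediate scattering function do not depend on the wave vector $q$. For the incoherent function we prove this prediction for any equilibrium dynamics, without an equation of motion. We assume that the correlators have a plateau $f(q)$ and follow master curves, and we impose a condition on $f(q)$ alone. If $f$ is analytic at $q=0$, time-temperature superposition implies $\alpha$-scale universality at all but isolated wave vectors. If $f$ is entire, for example Gaussian, the von Schweidler exponent is the same at almost every $q$, and so is the exponent of the critical decay. For cages with Gaussian tails the effective von Schweidler exponent varies with $q$ by at most order $1/\ln\ln(\tau/t)$, and this rate is attained. Solvable examples show that the result for $b$ fails for exponential tails of the cage, and the result for $\gamma$ for stretched exponential tails. We also prove that at almost every $q$ the coherent function cannot leave its plateau faster than the incoherent one.

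## I. INTRODUCTION

In their simulation of a binary Lennard-Jones mixture, Kob and Andersen [1] found that the intermediate scattering functions follow master curves, that the relaxation times at different wave vectors grow with a common power law, and that the master curves leave the plateau as a power of time. MCT [2,3] requires the exponent $b$ of this last law to be independent of $q$. The fitted exponent $b'$ was nearly constant between the first maximum and the first minimum of the structure factor, but it varied over a wider range. The data could not decide whether a constant exponent is hidden behind this variation.

Within MCT the question has since been answered. The leading corrections to the asymptotic laws have $q$-dependent amplitudes, which make fitted exponents drift [4,5]. The same leading laws have been derived for modified closures [6,7] and from Landau-type expansions [8,9]. The closest earlier work is that of Andreanov, Biroli and Bouchaud [8]. They expand a general memory kernel around the plateau and obtain the independence of $q$ from a critical eigenvector.

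All these derivations start from an equation for the correlator near a bifurcation. They do not tell us whether the exponents could depend on $q$ in a liquid that obeys no such equation. This matters because the mode-coupling power laws describe the Lennard-Jones mixture only in a limited range of temperatures [10].

In this paper we show that the independence of $q$ follows from the fact that the incoherent function is generated by a particle trajectory, provided that the cage is well localized. We also determine how well localized it must be.

The main analytic tool is Nazarov's inequality for exponential sums [11]. The conclusion resembles Lelong's theorem that the order of an entire function in one variable is independent of the other variables outside a small set [12]. That theorem does not apply directly here, since we make no assumption on the length of the jumps between cages, so the correlator itself need not be analytic in $q$.

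Section II recalls the predictions in question, and Sec. III specifies the class of systems. Section IV contains the theorems, their proofs and the examples. In Sec. V we discuss what they mean for tests of MCT.

## II. MODE-COUPLING THEORY

Let $\epsilon=(T-T_c)/T_c$. Idealized MCT makes three statements about the incoherent intermediate scattering function $F_s(q,t)$ [3,5]. At $T_c$ the function approaches the nonergodicity parameter by the critical decay

$$F_s(q,t)-f(q)\simeq h(q)\,(t_0/t)^{a}. \tag{1}$$

Above $T_c$ it follows a master curve $\Phi(q,t/\tau)$, which starts with the von Schweidler law

$$f(q)-\Phi(q,t)\simeq B\,h(q)\,t^{b},\qquad t\to0. \tag{2}$$

Finally, the relaxation times obey the $\alpha$-scale universality

$$\tau(q)\simeq C(q)\,\epsilon^{-\gamma}. \tag{3}$$

The theory fixes the values of $a$, $b$ and $\gamma$, and it states that none of them depends on $q$. Our subject is the second statement. No result of MCT is used below.

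## III. MODEL AND DEFINITIONS

Let $\mathbf r(t)\in\mathbb R^3$ be the unfolded position of a tagged particle. We assume only that it is a measurable process, continuous in probability, with stationary increments. This covers Newtonian, Langevin and Brownian dynamics in equilibrium, for either species of a mixture.

We write $\langle\cdot\rangle$ for the ensemble average, $[\cdot]_q$ for the average over the sphere $|\mathbf k|=q$, and $\operatorname{sinc}x=\sin x/x$. Then

$$F_s(q,t)=\big\langle[e^{i\mathbf k\cdot(\mathbf r(t)-\mathbf r(0))}]_q\big\rangle=\big\langle\operatorname{sinc}(q|\mathbf r(t)-\mathbf r(0)|)\big\rangle .$$

To remove the motion inside the cage we average over a time window $\delta$:

$$\bar F(q,t)=\int_0^1\!\!\int_0^1F_s\big(q,t+(s-s')\delta\big)\,ds\,ds',\qquad \Delta_\delta(q,t)=\bar F(q,0)-\bar F(q,t).$$

Let $\mu_t$ be the distribution of $\mathbf r(t+s)$ along one trajectory, with $s$ uniform in $[0,\delta]$. It is the cage occupied at time $t$. A hat denotes the Fourier transform. Expanding the square shows that

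$$\Delta_\delta(q,t)=\tfrac12\big\langle[\,|\hat\mu_t-\hat\mu_0|^2]_q\big\rangle . \tag{4}$$

Hence $0\le\Delta_\delta\le2$, and the triangle inequality gives

$$\Delta_\delta(q,t)^{1/2}\le\Delta_\delta(q,s)^{1/2}+\Delta_\delta(q,s+t)^{1/2}. \tag{5}$$

We next center the two cages. Draw $s_0$ and $s_1$ independently and uniformly from $[0,\delta]$. Let $\nu$ be $\mu_0$ shifted by $-\mathbf r(s_0)$, let $\nu'$ be $\mu_t$ shifted by $-\mathbf r(t+s_1)$, and put $\boldsymbol\ell=\mathbf r(t+s_1)-\mathbf r(s_0)$. With $Y_\delta=|\mathbf r(s_0)-\mathbf r(s_1)|$ we have, for every $g\ge0$,

$$|\hat\mu_t-\hat\mu_0|=|\hat\nu-e^{i\mathbf k\cdot\boldsymbol\ell}\hat\nu'|,\qquad \Big\langle\int g(|\mathbf x|)\,d\nu\Big\rangle=\Big\langle\int g(|\mathbf x|)\,d\nu'\Big\rangle=\langle g(Y_\delta)\rangle. \tag{6}$$

Asymptotic statements concern a family of such processes, labelled by $\epsilon\to0$. The limit may be $T\to T_c$, $T\to0$, or any other. We use two hypotheses, which idealize the plateau and the master curves seen in Ref. [1].

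**(P) Plateau.** There are times $\delta=\delta_\epsilon$ such that $F_s(q,s\delta)\to f(q)$ for all $q\ge0$ and $s>0$, where $f$ is continuous at $q=0$.

**(S) Superposition at wave number $q$.** There are times $\tau_\epsilon(q)$ with $\delta/\tau_\epsilon(q)\to0$ such that $F_s(q,t\tau_\epsilon(q))\to\Phi(q,t)$ locally uniformly in $t>0$. The function $\Phi(q,\cdot)$ is not constant, and $\Phi(q,0^+)=f(q)$.

Under (P) we have $\bar F(q,0)\to f(q)$. By Lévy's continuity theorem, $Y_\delta$ converges in law to a variable $Y$ with $f(q)=\langle\operatorname{sinc}qY\rangle$. We measure the localization of the cage by

$$\kappa=\sup\{\theta\ge0:\langle e^{\theta Y}\rangle<\infty\}.$$

This is the radius of convergence of the Taylor series of $f$ at $q=0$ [13]. A Gaussian $f$ has $\kappa=\infty$.

Under (P) and (S),

$$\Delta_\delta(q,t\tau_\epsilon(q))\to\Delta(q,t):=f(q)-\Phi(q,t)\ge0, \tag{7}$$

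$$\Delta_\delta(q,t_\epsilon)\to0\quad\text{whenever }t_\epsilon/\tau_\epsilon(q)\to0. \tag{8}$$

To obtain Eq. (8), use Eq. (5) with $s=x\tau_\epsilon(q)$. This bounds the upper limit by $4\Delta(q,x)$, which tends to zero with $x$.

## IV. RESULTS

### A. Relaxation Time

We first show that the plateau is left at nearly all wave numbers at once. We call a set of wave numbers *discrete* if it has finitely many points in every bounded interval.

**Theorem 1.** *Assume (P) with $\kappa>0$.*

*(a) Given $\epsilon_j\to0$ and arbitrary times $t_j$, there is a subsequence along which $\Delta_\delta(q,t_j)$ converges for every $q>0$. The limit either vanishes identically or has a discrete set of zeros.*

*(b) Suppose that (S) holds at each $q$ in an interval $I$, and that every ratio $\tau_\epsilon(q)/\tau_\epsilon(q')$ has a limit in $[0,\infty]$. Then there are one time scale $\tau_\epsilon$ and a discrete set $Z$ such that*

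$$\tau_\epsilon(q)/\tau_\epsilon\to C(q)\in(0,\infty)\qquad\text{for }q\in I\setminus Z.$$

*On $Z$ the ratio diverges.*

The condition on the ratios holds for power laws and for Vogel-Fulcher laws with arbitrary $q$-dependent parameters. In particular, if $\tau_\epsilon(q)\simeq C(q)\epsilon^{-\gamma(q)}$, then $\gamma(q)$ is constant outside $Z$.

*Proof.* (a) By Eq. (6) and the convergence of $Y_\delta$, the mean measures of $\nu$ and $\nu'$ are tight. Hence these random probability measures are tight in law. Regard $\boldsymbol\ell$ as a point of the compact space $\mathbb R^3\cup\{\infty\}$. Along a subsequence, $(\nu,\nu',\boldsymbol\ell)$ then converges in law.

Equations (4) and (6) give $\Delta_\delta=\langle H(q)\rangle$, where

$$H(q)=\tfrac12\iint\operatorname{sinc}(q|\mathbf x-\mathbf y|)\,(d\nu\,d\nu+d\nu'd\nu')-\iint\operatorname{sinc}(q|\mathbf x-\mathbf y-\boldsymbol\ell|)\,d\nu(\mathbf x)\,d\nu'(\mathbf y)\ \ge0 .$$

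Set the last term equal to zero for $\boldsymbol\ell=\infty$. Since $\operatorname{sinc}$ vanishes at infinity, $H(q)$ is a bounded continuous function of $(\nu,\nu',\boldsymbol\ell)$ for each $q>0$. Thus $\Delta_\delta(q,t_j)$ converges to $\langle H(q)\rangle$, evaluated with the limiting triple.

The limiting measures satisfy the second relation in Eq. (6), with $Y$ in place of $Y_\delta$. For a fixed $0<\theta<\kappa$ they therefore integrate $e^{\theta|\mathbf x|}$ almost surely. Because $|\operatorname{sinc}z|\le e^{|\operatorname{Im}z|}$, the function $H$ is almost surely analytic in the strip $|\operatorname{Im}q|<\theta$, whatever the value of $\boldsymbol\ell$.

Suppose that $\langle H\rangle$ vanishes on a bounded sequence of distinct wave numbers. Since $H\ge0$, almost every $H$ vanishes on that sequence, and hence identically. This proves (a).

(b) For $q_0\in I$, let $U(q_0)$ be the set of $q\in I$ with $\tau_\epsilon(q_0)/\tau_\epsilon(q)\to0$. Choose $t_*$ with $\Delta(q_0,t_*)>0$ and apply (a) at the times $t_*\tau_\epsilon(q_0)$. The limit is positive at $q_0$ by Eq. (7), and it vanishes on $U(q_0)$ by Eq. (8). So $U(q_0)$ is discrete.

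Take a bounded sequence of distinct points $q_j\in I$. Let $K_j$ be the set of $q$ for which $\tau_\epsilon(q)/\tau_\epsilon(q_j)$ has a finite positive limit. No $U(q)$ contains all the $q_j$. Every $q\in I$ therefore lies in some $U(q_j)$ or some $K_j$.

The sets $U(q_j)$ are countable, so one $K_j$ is uncountable. For this $j$, no $q$ has $\tau_\epsilon(q)/\tau_\epsilon(q_j)\to0$, since otherwise $K_j\subset U(q)$. Now take $\tau_\epsilon=\tau_\epsilon(q_j)$ and $Z=U(q_j)$. ∎

### B. Von Schweidler Law and Critical Decay

To compare exponents we need a quantitative form of Theorem 1(a). We use two known results.

The first is the Turán-Nazarov inequality [11,14]. Let $p(k)=\sum_{j=1}^mc_je^{ikx_j}$ with real $x_j$, and let $J\subset[0,Q]$ have Lebesgue measure $|J|>0$. Then

$$\sup_{[0,Q]}|p|\le(c_0Q/|J|)^{m-1}\sup_J|p| , \tag{9}$$

where $c_0\ge1$ is an absolute constant. The bound does not involve the $x_j$, which is why jumps of any length will be allowed.

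The second is the error formula for Gauss quadrature [15]. Let $\sigma$ be a finite positive measure on a bounded interval, with more than $n$ points in its support. Its $n$-point Gauss rule integrates a real function $g\in C^{2n}$ with error $g^{(2n)}(\xi)\int\pi_n^2\,d\sigma/(2n)!$ for some $\xi$. Here $\pi_n$ is the monic polynomial of degree $n$ with the smallest norm in $L^2(\sigma)$.

Given $Q$, $J$ and $n\ge1$, put

$$\Lambda=\frac{4c_0Q}{|J|},\qquad \eta_n(x)=\min\Big\{1,\frac{(Qx)^{2n}}{(2n)!}\Big\},$$

and write $\operatorname{av}_J$ for the average over $J$.

**Lemma.** *Let $\nu,\nu'$ be probability measures on $\mathbb R$, let $\ell\in\mathbb R$, and put $u(k)=\hat\nu(k)-e^{ik\ell}\hat\nu'(k)$. Then*

$$\sup_{[0,Q]}|u|^2\le\Lambda^{4n}\Big\{\operatorname{av}_J|u|^2+\int\eta_n(|x|)^2\,d(\nu+\nu')\Big\}.$$

*Proof.* Define $x_0>0$ by $(Qx_0)^{2n}=(2n)!$, and let $\sigma$ be the restriction of $\nu$ to $[-x_0,x_0]$. Replace $\sigma$ by its $n$-point Gauss rule, or keep it if it has at most $n$ support points.

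Apply the error formula to $\cos(kx-\varphi)$ with arbitrary phase $\varphi$. It shows that $\hat\sigma(k)$ changes by at most $Q^{2n}\int x^{2n}d\sigma/(2n)!$ for $0\le k\le Q$. The discarded part of $\nu$ contributes at most its mass. Hence $\hat\nu$ differs on $[0,Q]$ from a sum of at most $n$ exponentials by at most $\int\eta_n(|x|)\,d\nu$.

Treating $\nu'$ in the same way, we obtain a sum $p$ of at most $2n$ exponentials with

$$|u-p|\le E:=\int\eta_n(|x|)\,d(\nu+\nu')\quad\text{on }[0,Q].$$

Let $M^2=\operatorname{av}_J|u|^2$. On a subset of $J$ of measure at least $|J|/2$ we have $|u|\le\sqrt2M$. Equation (9), applied to this subset, gives

$$\sup_{[0,Q]}|u|\le(\Lambda/2)^{2n-1}(\sqrt2M+2E).$$

By Jensen's inequality, $(\sqrt2M+2E)^2\le4M^2+16\int\eta_n^2\,d(\nu+\nu')$. The claim follows because $16(\Lambda/2)^{4n-2}\le\Lambda^{4n}$. ∎

**Theorem 2.** *For every process with stationary increments, all $\delta$, $t$ and $n$, and all $q\le Q$,*

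$$\Delta_\delta(q,t)\le\Lambda^{4n}\big\{\operatorname{av}_J\Delta_\delta(\cdot,t)+\langle\eta_n(Y_\delta)^2\rangle\big\}. \tag{10}$$

*Proof.* Project $\nu$, $\nu'$ and $\boldsymbol\ell$ of Eq. (6) on a unit vector and apply the Lemma. Projection does not increase $|\mathbf x|$, and $\eta_n$ is nondecreasing. Average over the unit vector and the ensemble, and use Eqs. (4) and (6). ∎

This inequality holds at every temperature and needs neither (P) nor (S). Its remainder involves only the motion within one window, and not the jump $\boldsymbol\ell$.

We now assume (P), and (S) with a common time scale $\tau_\epsilon$ on a measurable set $I$ of positive measure. Theorem 1(b) provides such a set, since the factors $C(q)$ can be absorbed in $\Phi$. Without assuming a power law, define

$$b(q)=\liminf_{t\to0}\frac{\ln\Delta(q,t)}{\ln t}\in[0,\infty].$$

**Theorem 3.**

*(a) If $\kappa=\infty$, there is a $b$ such that $b(q)=b$ for almost every $q\in I$, and $b(q)\ge b$ for every $q\in I$.*

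*(b) Suppose that $\langle e^{Y^2/y_0^2}\rangle<\infty$ for some $y_0$. Fix $J\subset I\cap[0,Q]$, and put $\Delta_J=\operatorname{av}_J\Delta(\cdot,t)$ and $L=\ln(1/\Delta_J)$. Then, as $t\to0$, uniformly in $q\in I\cap[0,Q]$,*

$$\Delta(q,t)\le\Delta_J\exp\Big\{\big(2\ln\Lambda+o(1)\big)\frac{L}{\ln L}\Big\}. \tag{11}$$

*(c) Consider instead a single arrested state, in which $F_s(q,t)\to f(q)$ as $t\to\infty$ for all $q$, with $f$ entire. Then*

$$a(q)=\liminf_{t\to\infty}\frac{\ln|F_s(q,t)-f(q)|}{\ln(1/t)}$$

*equals a constant $a$ for almost every $q$, and $a(q)\ge a$ for every $q$.*

*Proof.* The function $\eta_n$ is bounded and continuous, so we may let $\epsilon\to0$ in Eq. (10). For $J\subset I\cap[0,Q]$ and $q\in I\cap[0,Q]$ this gives

$$\Delta(q,t)\le\Lambda^{4n}\{\Delta_J+\mathcal R_n\},\qquad \mathcal R_n=\langle\eta_n(Y)^2\rangle\le\frac{Q^{4n}\langle Y^{4n}\rangle}{(2n)!^2}. \tag{12}$$

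(a) For $0<\theta<\kappa$ we have $\langle Y^{4n}\rangle\le(4n)!\,\theta^{-4n}\langle e^{\theta Y}\rangle$. Also $(4n)!\le2^{4n}(2n)!^2$. Hence $\mathcal R_n\le c\,K^{-4n}$ for every $1<K<\kappa/2Q$, with $c$ independent of $n$.

If $\Delta_J\le x<1$, take $n=\lceil\ln(1/x)/(4\ln K)\rceil$ in Eq. (12). Then

$$\Delta(q,t)\le(1+c)\,\Lambda^4\,x^{\,1-\ln\Lambda/\ln K}. \tag{13}$$

Let $b$ be the essential supremum of $b(q)$ on $I$. If $b=0$ there is nothing to prove, so let $0<\beta<b$. The sets

$$J_m=\{q\in I:\ q\le m,\ \Delta(q,t)\le t^\beta\text{ for all }t<1/m\}$$

cover $\{q:b(q)>\beta\}$. One of them therefore has positive measure, and we take it as $J$.

For any $q\in I$, choose $Q\ge\max(q,m)$. Equation (13) with $x=t^\beta$ gives $b(q)\ge\beta(1-\ln\Lambda/\ln K)$. Since $\kappa=\infty$, we can let $K\to\infty$, and then $\beta\to b$. Thus $b(q)\ge b$ everywhere. By the definition of $b$, equality holds almost everywhere.

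(b) Here $\langle Y^{4n}\rangle\le c\,(2n)!\,y_0^{4n}$, so $\mathcal R_n\le c\,(Qy_0)^{4n}/(2n)!$. As $t\to0$ we have $\Delta_J\to0$ by dominated convergence. By Stirling's formula, the first $n$ for which the bound on $\mathcal R_n$ is at most $\Delta_J$ satisfies $2n=(1+o(1))L/\ln L$. Inserting this $n$ in Eq. (12) gives Eq. (11). If $\Delta_J=0$, letting $n\to\infty$ gives $\Delta(q,t)=0$.

(c) Now $|\mathbf r(t)-\mathbf r(0)|$ converges in law to a variable $Y$ with $f(q)=\langle\operatorname{sinc}qY\rangle$ and $\kappa=\infty$. For every $s$,

$$|\mathbf r(t)-\mathbf r(0)|\le2\max\{|\mathbf r(s)-\mathbf r(0)|,\ |\mathbf r(s)-\mathbf r(t)|\}.$$

Letting $s\to\infty$ gives $\langle\eta_n(|\mathbf r(t)-\mathbf r(0)|)^2\rangle\le2\langle\eta_n(2Y)^2\rangle$ for all $t$.

Apply the Lemma, with $\ell=0$, to the law of the displacement projected on a random direction and to its limit for $t\to\infty$. This yields Eq. (12) for $|F_s(q,t)-f(q)|^2$, with remainder $3\langle\eta_n(2Y)^2\rangle$. The proof of (a) now applies, with $1/t$ as the small variable. ∎

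Thus, if each master curve starts as $\Delta(q,t)\simeq h(q)t^{b(q)}$ with $h(q)>0$, the factorized law (2) holds at almost every $q$. It holds on a whole interval if $b(q)$ is continuous there. For finite $\kappa$, Eq. (13) still limits the variation of $b(q)$, provided that $\kappa>2Q\Lambda$.

Part (b) concerns the effective exponent $b'(q,t)=\ln\Delta(q,t)/\ln t$. If $\Delta_J=t^{b+o(1)}$ with $0<b<\infty$, then $\ln L\sim\ln\ln(1/t)$. Equation (11), applied in both directions, shows that the effective exponents of the averages over any two intervals differ by $O(1/\ln\ln(1/t))$.

### C. Solvable Examples

We now show that the rate in Eq. (11) is attained and that the conditions on $\kappa$ are needed. The examples are stationary-increment processes, not molecular models, and they share one construction.

The particle carries a fixed random label $j$, and its position is $\mathbf R(t)+\boldsymbol\xi^{\sigma(t)}(t)$. Given $j$, the following three ingredients are independent:

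- The center $\mathbf R$ diffuses with diffusion constant $D_j$.
- The sign $\sigma=\pm$ is redrawn uniformly at rate $\Omega_j$.
- The pair $\boldsymbol\xi^\pm$ is redrawn at unit rate from two cage distributions with Fourier transforms $A_j\pm B_j$.

After one redrawing, the pair $\boldsymbol\xi^\pm$ is independent of its initial value. Therefore

$$F_s(q,t)=\sum_jp_j\big\{[|A_j|^2]_q+[|B_j|^2]_q\,e^{-\Omega_jt}\big\}e^{-D_jq^2t}+O(e^{-t}), \tag{14}$$

where $p_j$ is the probability of the label. In the first two examples we let $\tau\to\infty$. Then (P) and (S) hold with $\delta=\tau^{1/2}$, by dominated convergence.

*1. Gaussian tails.* Fix $0<b<1$. For $j=1,2,\dots$ take

$$p_j=\frac6{\pi^2j^2},\qquad D_j=\frac1\tau,\qquad\Omega_j=\frac{j^{j/b}}\tau .$$

Let $\boldsymbol\xi^\pm$ be $j^{-1/2}$ times a sum of $j$ random steps $\pm1$ along the $z$ axis, conditioned on the product of the steps being $\pm1$. Such normalized sums are uniformly sub-Gaussian, so Theorem 3(b) applies.

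We have $B_j=(i\sin(k_z/\sqrt j))^j$. Hence

$$w_j:=[|B_j|^2]_q=\int_0^1\sin^{2j}(qx/\sqrt j)\,dx\le(q^2/j)^j .$$

For bounded $q$ and large $j$, also $w_j\ge c\,(q^2/j)^j/j$. By Eq. (14), $\Delta(q,t)$ equals $\sum_jp_jw_j(1-e^{-j^{j/b}t})$ plus a term between $0$ and $q^2t$.

Put $t_N=N^{-N/b}$. The term $j=N$ gives a lower bound on $\Delta(q,t_N)$. For an upper bound, use $1-e^{-x}\le x$ for $j\le N$ and $1-e^{-x}\le1$ for $j>N$. Both sums are $O((q^2/N)^N)$, and so is $t_N$. For fixed $q>0$ and large $N$ we obtain

$$cN^{-3}(q^2/N)^N\le\Delta(q,t_N)\le C\,(q^2/N)^N .$$

For $J=(0,q_1]$ the same bounds give $\Delta_J=N^{O(1)}(q_1^2/N)^N$, so that $N\sim L/\ln L$. Consequently

$$\Delta(Q,t_N)=\Delta_J\exp\Big\{\Big(2\ln\frac Q{|J|}+o(1)\Big)\frac L{\ln L}\Big\}.$$

This attains Eq. (11), including the coefficient $2$, except for the absolute constant in $\Lambda$. The effective exponent is

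$$b'(q,t_N)=b\,\Big\{1-\frac{2\ln q+o(1)}{\ln\ln(1/t_N)}\Big\}.$$

It decreases with $q$, as does the exponent fitted in Ref. [1].

*2. Exponential tails.* Fix $0<b_0<1$ and any finite $\kappa>0$. Use a continuous label $u>0$ with density $b_0e^{-b_0u}$, and take

$$B_u=0,\qquad A_u=\exp(-b_0uk^2/2\kappa^2),\qquad D_u=e^u/\tau .$$

Here the wider Gaussian cages are the more mobile ones. The plateau is $f(q)=(1+q^2/\kappa^2)^{-1}$. Put $b(q)=b_0(1+q^2/\kappa^2)$. Wherever $b(q)<1$, we find for $t\to0$

$$\Delta(q,t)=b_0\int_1^\infty\frac{1-e^{-q^2ty}}{y^{1+b(q)}}\,dy\simeq\frac{b_0\,\Gamma(1-b(q))}{b(q)}\,(q^2t)^{b(q)} .$$

This is a true von Schweidler law with a $q$-dependent exponent. Theorem 3(a) therefore fails for every finite $\kappa$.

*3. Stretched exponential tails.* Fix $0<\zeta<1$. Let $\hat\varphi\ge0$ be a radial Gevrey bump function of order less than $1/\zeta$, positive precisely for $|\mathbf k|<1/2$. The normalized density $g=|\varphi|^2$ is then $O(e^{-|\mathbf x|^\zeta})$. Its transform $\hat g$ is positive for $|\mathbf k|<1$ and zero elsewhere.

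Use a single label and the cage densities $g(\mathbf x)(1\pm\cos2x_z)$. Take $\Omega=\epsilon^{\gamma_1}$ and $D=\epsilon^{\gamma_2}$ with $0<\gamma_1<\gamma_2$, and $\delta=\epsilon^{-\gamma_1/2}$.

For $0<q<1$ only $A$ contributes to Eq. (14), and for $1<q<3$ only $B$ does. In both ranges (S) holds with an exponential master curve. The exponent $\gamma(q)$ equals $\gamma_2$ in the first range and $\gamma_1$ in the second. So Theorem 1 fails for tails that are only slightly heavier than exponential.

Exceptional wave numbers also occur for bounded cages. If the two cage distributions are uniform on concentric spheres, $B$ has isolated zeros, and at these the relaxation with rate $\Omega$ is absent.

### D. Coherent Intermediate Scattering Function

Exchanging two particles of the same species changes $F_s$ but not the coherent function $F(q,t)$. We can therefore expect only an inequality between the two.

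Consider an infinite system. Let the trajectories $\mathbf r_i(t)$ of one species, of density $\rho$, have a law invariant under translations in space and time, and let $\mathbf r(t)$ be the trajectory of a typical particle. We assume that every moment of the particle number in a unit cube is bounded uniformly in $\epsilon$. Bounds of this kind hold for superstable potentials at bounded activity when $T$ stays in a compact subset of $(0,\infty)$ [16].

For a real radial Schwartz function $w$, write

$$\{G\}_w=\int\frac{d^3k}{(2\pi)^3}\,|\hat w(\mathbf k)|^2\,G(|\mathbf k|).$$

The autocovariance of $\sum_iw(\mathbf r_i(t))$ is then $\rho\{F(\cdot,t)\}_w$. We assume that $F(q,\cdot)$ is a continuous autocorrelation function and that $F(q,0)$ is bounded in $\epsilon$ for each $q>0$.

A superscript $c$ marks quantities formed from $F$. For $F$, hypothesis (P) refers to $q>0$ and to the same $\delta$. Positive definiteness gives $\Delta^c_\delta\ge0$ and Eq. (5).

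**Theorem 4.** *Let $F_s$ obey (P) with $\kappa>0$, and (S) for all $q>0$ with a common $\tau_\epsilon$. Let $F$ obey (P).*

*(a) The wave numbers at which $F$ obeys (S) with $\tau^c_\epsilon(q)/\tau_\epsilon\to0$ form a set of measure zero.*

*(b) Let $\kappa=\infty$. Suppose that, on a measurable set of wave numbers, $F$ obeys (S) with time scale $\tau_\epsilon$ and $\Delta^c(q,t)=t^{b^c(q)+o(1)}$. Then $b^c(q)\ge b$ almost everywhere on that set.*

*Proof.* Take $\hat w$ with compact support, and put $a_i=\int w\,d(\mu^i_t-\mu^i_0)$. The definition of $F$ gives the first of the following identities. Campbell's formula, Plancherel's theorem and Eq. (4) give the second:

$$\Big\langle\Big(\sum_ia_i\Big)^2\Big\rangle=2\rho\{\Delta^c_\delta\}_w,\qquad\Big\langle\sum_ia_i^2\Big\rangle=2\rho\{\Delta_\delta\}_w .$$

Let $W=\sum_i\int|w|\,d(\mu^i_t+\mu^i_0)$. It is a sum of two time averages of weighted local particle numbers, so all its moments are bounded. Moreover $\sum_i|a_i|\le W$ and $\sum_ia_i^2\le2\|w\|_\infty W$.

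For $R\ge1$, call a particle *near* if it is within distance $R$ of the origin at time $0$ or at time $t$. Let $N_R$ be the number of near particles, and let $V$ be the sum of $|a_i|$ over all the others. Then

$$\Big(\sum_ia_i\Big)^2\le2N_R\sum_ia_i^2+2V^2 .$$

The $m$-th moment of $N_R$ is $O(R^{3m})$. By Hölder's inequality, the event $N_R>R^4$ therefore contributes $O(R^{-m})$ to the mean of the first term, for every $m$.

At any instant of either window, a particle that is not near either lies farther than $R/2$ from the origin or has moved more than $R/2$ since the start of that window. Hence

$$\langle V\rangle\le2\rho\int_{|\mathbf x|>R/2}|w|\,d^3x+2\rho\|w\|_1\int_0^1\operatorname{Prob}\big(|\mathbf r(s\delta)-\mathbf r(0)|>R/2\big)\,ds .$$

By (P) and $\kappa>0$, the upper limit of the right side as $\epsilon\to0$ decays faster than any power of $R$. The same is true of $\langle V^2\rangle\le\langle V\rangle^{1/2}\langle W^3\rangle^{1/2}$. We have shown that

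$$\{\Delta^c_\delta(\cdot,t)\}_w\le2R^4\{\Delta_\delta(\cdot,t)\}_w+e_\epsilon(R),\qquad\limsup_{\epsilon\to0}e_\epsilon(R)\le C_mR^{-m}, \tag{15}$$

for every $m$, where $e_\epsilon(R)$ does not depend on $t$.

(a) Fix a sequence $\epsilon\to0$. Let $G_x(q)$ be the lower limit of the average of $\Delta^c_\delta(q,t)$ over $0\le t\le2x\tau_\epsilon$. Average Eq. (15) over this range. Fatou's lemma and dominated convergence give

$$\{G_x\}_w\le2R^4\Big\{\sup_{t\le2x}\Delta(\cdot,t)\Big\}_w+C_mR^{-m}.$$

Let $x=1/j\to0$ and then $R\to\infty$. Since $w$ is arbitrary, $\inf_jG_{1/j}=0$ almost everywhere.

On the other hand, Eq. (5) gives $\Delta^c_\delta(q,s)\le2\Delta^c_\delta(q,t)+2\Delta^c_\delta(q,t+s)$. Averaging over $0\le t\le x\tau_\epsilon$ shows that, for $s\le x\tau_\epsilon$, the left side is at most $8$ times the average over $[0,2x\tau_\epsilon]$.

If $\tau^c_\epsilon(q)/\tau_\epsilon\to0$, choose $s=t_*\tau^c_\epsilon(q)$ with $\Delta^c(q,t_*)>0$. Then $G_x(q)\ge\Delta^c(q,t_*)/8$ for every $x$. Such $q$ therefore lie in a null set.

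(b) Let $0<\beta<b$. By Eq. (13), $\Delta(q,t)=O(t^\beta)$ uniformly on the support of $\hat w$. Evaluate Eq. (15) at time $t\tau_\epsilon$, let $\epsilon\to0$, and choose $R=t^{-\beta/(m+4)}$. With $\Delta^c$ restricted to the given set, Fatou's lemma gives

$$\{\Delta^c(\cdot,t)\}_w=O\big(t^{\beta m/(m+4)}\big).$$

Since $m$ and $\beta<b$ are arbitrary, $\sum_j2^{j\beta'}\{\Delta^c(\cdot,2^{-j})\}_w<\infty$ for every $\beta'<b$. Hence $\Delta^c(q,2^{-j})=O(2^{-j\beta'})$ for almost every $q$, which proves the claim. ∎

## V. SUMMARY AND CONCLUSIONS

We have shown that, once a plateau and master curves exist, the incoherent function has a single relaxation time scale if the cage has exponential or lighter tails. It has a single von Schweidler exponent if the tails are lighter than every exponential. Under the same condition an arrested state has a single exponent for the critical decay. These statements hold up to the exceptional sets given above and do not depend on the microscopic dynamics. The examples show that the conditions for $\gamma$ and $b$ cannot be relaxed to the next heavier class of tails.

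This gives a conditional answer to the question left open in Ref. [1], without an appeal to MCT. If the Gaussian-like nonergodicity parameter found there is entire, the drift of $b'$ for a given species cannot persist asymptotically. A constant exponent on any interval of $q$ fixes the exponent almost everywhere. A smoothly varying asymptotic exponent would require a cage with exponential or heavier tails.

The convergence can be extremely slow, however. For a fit that starts at $t/\tau=10^{-3}$ we have $\ln\ln(\tau/t)\approx1.9$, and Example 1 shows that no better general rate exists. A drift of $b'$ over accessible times is thus compatible with a constant $b$, and our bound places no useful numerical restriction on such fits.

We have not proved (P), (S) or the condition on $\kappa$ for the Lennard-Jones mixture. Only Theorem 2 applies to it unconditionally. Nor have we derived the values of the exponents, the relations between them, their equality for different species, or the reverse of the inequalities in Theorem 4. These remain specific predictions of MCT. For a well localized cage, the asymptotic independence of $q$ of the tagged-particle exponents is shared by every dynamics with a plateau and master curves, and so it cannot by itself distinguish MCT from other theories.
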